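\documentclass[10pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{defin*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the ellipticity of Gibbs elements}
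\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of factorial type I KMS states of a finite-dimensional Lie group $G$ rests on a theorem of T.~Simon: if $\pi$ is a unitary representation with discrete kernel and $e^{i\del\pi(X)}$ is of trace class, then $X$ is an interior point of the set of elliptic elements of the Lie algebra~$\g$. We give a one-page proof which needs neither Moore's theorem on the Mautner phenomenon nor any structure theory. In exponential coordinates, the real part of the Gibbs state has a strict local maximum at $0$, and it is invariant under the centralizer of $X$. This forces the centralizer to act boundedly on $\g$. The same argument extends the ellipticity statement to KMS states of arbitrary type.
\end{abstract}

\tableofcontents

\section*{Notation and definitions}
\begin{itemize}
\item Throughout, $G$ is a finite-dimensional real Lie group with Lie algebra $\g$. It need not be connected. For $X\in\g$, we put
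\[
G_X:=\{g\in G\;|\;\Ad(g)X=X\}\quad\text{and}\quad \g^X:=\ker(\ad X).
\]
Thus $\exp(\g^X)\subseteq G_X$, and $G_X$ commutes with $\exp(\R X)$.
\item An element $Y\in\g$ is \textit{elliptic} if $e^{\R\ad Y}$ is relatively compact in $\GL(\g)$. The set $\comp(\g)$ of these elements is invariant under all automorphisms of $\g$. Its interior is written $\comp(\g)^\circ$.
\item Unitary representations $(\pi,\cH)$ are strongly continuous, and $\del\pi(X)$ is the skew-adjoint generator of $t\mapsto\pi(\exp tX)$. By the spectral theorem, $e^{i\del\pi(X)}$ is positive and injective, and it commutes with every bounded operator that commutes with $\pi(\exp\R X)$.
\item A \textit{state} of $G$ is a continuous positive definite function $\varphi$ with $\varphi(e)=1$. The GNS construction writes it as $\varphi(g)=\langle\Omega_\varphi,\pi_\varphi(g)\Omega_\varphi\rangle$ with a cyclic unit vector $\Omega_\varphi$.
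\end{itemize}

\section*{Introduction}
An element $X\in\g$ defines a time evolution $\alpha_t(g)=\exp(tX)g\exp(-tX)$ on $G$. Its equilibrium states are described by the KMS condition (cf. Definition \ref{defkms}). Simon \cite{Si23} showed that, at inverse temperature $1$, the factorial type I KMS states are the normalizations of the functions $g\mapsto\tr(\pi(g)e^{i\del\pi(X)})$, where $\pi$ is irreducible and belongs to the following class.

\begin{defin*}[\cite{Si23}]
A unitary representation $\pi$ of $G$ is of \textit{Gibbs type} with respect to $X$ if $\tr(e^{i\del\pi(X)})<\infty$. In this situation $X$ is called a \textit{Gibbs element}.
\end{defin*}

The purpose of this note is to give a short and self-contained proof of the main theorem of that paper.

\begin{thm*}[{\cite[Thm. 1.1.5]{Si23}}]
Suppose that the unitary representation $\pi$ of $G$ has discrete kernel and is of Gibbs type with respect to $X\in\g$. Then $X\in\comp(\g)^\circ$, and $\pi$ is a direct sum of irreducible representations.
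\end{thm*}

The substance lies in the first assertion, which makes the theory of unitary highest weight representations from \cite{Ne00} applicable (cf. \cite[Subsection 1.2]{Si23}). The original proof attaches to each $Y\in\g^X$ the smallest ideal modulo which $Y$ is elliptic. This ideal is shown to be abelian by Moore's theorem \cite{Mo80} and a Levi decomposition, then central by a theorem on automorphism groups of compact groups, and finally zero by the Stone--von Neumann theorem. The related ellipticity criteria \cite[Cor. 6.5]{NR21} and \cite[Cor. 5.2]{MN23}, for generators that have an eigenvector, are also deduced from Moore's theorem. We know of no earlier proof that avoids it.

None of these tools is needed here. We consider the single function
\[
F:\g\to[0,\infty),\quad F(Y)=\re\tr\big((\one-\pi(\exp Y))\,e^{i\del\pi(X)}\big),
\]
and argue as follows:
\begin{itemize}
\item[(i)] $F$ is continuous and $\Ad(G_X)$-invariant, and $0$ is an isolated zero of $F$.
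\item[(ii)] The linear symmetries of such a function form a compact group, so $\g^X\subseteq\comp(\g)$.
\item[(iii)] By the inverse function theorem, the conjugates of $\g^X$ fill a neighbourhood of $X$.
\end{itemize}

Step (iii) is the standard submersion argument (cf. \cite[Lemma VII.1.7(c)]{Ne00}). The principle behind (ii), that invariant continuous functions produce small invariant neighbourhoods, is classical as well. It appears in the work of Kadison and Singer \cite{KS52} on representations of connected groups, which is generalized in \cite{Ch24}. Its probabilistic form is the compactness of the symmetry group of a non-degenerate probability measure (cf. \cite{Bi66}), and Neeb \cite{Ne26} uses a compactness theorem of this kind for Gibbs measures on coadjoint orbits. What we add is the observation that the principle applies to the Gibbs state. Although this state is only invariant under $G_X$, it is defined on all of $G$, and it therefore controls the action of $G_X$ on all of $\g$.

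Since (i) has an analogue for every KMS state, we also obtain $X\in\comp(\g)^\circ$ without any assumption on the type of the state (cf. Theorem \ref{thmkms}). A different necessary condition for KMS states, the generalized positive energy condition, is studied in \cite{Ni22}.\\

\noindent\textbf{Structure of this paper}:\\
The first assertion of the theorem is proved in Subsection \ref{subsell} and the second in Subsection \ref{subsdec}. The two proofs are independent of each other. Section \ref{seckms} contains the extension to KMS states and is not needed for the theorem above. Section \ref{secpersp} records a question that we leave open.

\section{Geometric and representation theoretic consequences of the trace class condition}

\subsection{Ellipticity of the generator}\label{subsell}
In this subsection we carry out steps (i)--(iii). We begin with (ii) and (iii), which involve no representations.

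\begin{lem}\label{lemcpt}
Let $V$ be a finite-dimensional real vector space and $F:V\to[0,\infty)$ a continuous function which has an isolated zero at $0$. Then the group $\Gamma_F:=\{\gamma\in\GL(V)\;|\;F\circ\gamma=F\}$ is compact.
\end{lem}
\begin{proof}
We may assume $V\neq\{0\}$. Scale a norm on $V$ so that $F$ has no zero on the unit sphere, and let $m>0$ be the minimum of $F$ on this sphere. Choose $r>0$ such that $F(w)<m$ whenever $\|w\|<r$. For $\gamma\in\Gamma_F$ and $\|v\|=1$, one has
\[
F(\gamma v)=F(v)\geq m\quad\text{and therefore}\quad\|\gamma v\|\geq r.
\]
This means that $\|\gamma^{-1}\|\leq 1/r$. Hence the closed subgroup $\Gamma_F$ of $\GL(V)$ lies in the compact set $\{\gamma\in\GL(V)\;|\;\|\gamma\|\leq 1/r,\ \|\gamma^{-1}\|\leq 1/r\}$.
\end{proof}

\begin{lem}\label{lemint}
If $X\in\g$ and $\Ad(G_X)$ is relatively compact in $\GL(\g)$, then $X\in\comp(\g)^\circ$.
\end{lem}
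\begin{proof}
For $Z\in\g^X$, one has $e^{\R\ad Z}\subseteq\Ad(G_X)$. So all elements of $\g^X$, including $X$, are elliptic. If $W=[X,Y]$ lies in $\g^X$, then $e^{t\ad X}Y=Y+tW$ is bounded in $t\in\R$, whence $W=0$. The image and the kernel of $\ad X$ thus intersect trivially, and $\g=[X,\g]\oplus\g^X$. Consequently the smooth map
\[
\Psi:\g\times\g^X\to\g,\quad\Psi(Y,Z)=e^{\ad Y}Z,
\]
has the surjective differential $(Y,Z)\mapsto[Y,X]+Z$ at $(0,X)$. By the inverse function theorem, its image contains a neighbourhood of $\Psi(0,X)=X$. Every value of $\Psi$ is elliptic, being the image of an elliptic element under an automorphism of $\g$.
\end{proof}

We can now prove the first assertion of Simon's theorem.

\begin{thm}\label{thmmain}
Suppose that the unitary representation $(\pi,\cH)$ of $G$ has discrete kernel and is of Gibbs type with respect to $X\in\g$. Then $\Ad(G_X)$ is relatively compact in $\GL(\g)$, and $X\in\comp(\g)^\circ$.
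\end{thm}
\begin{proof}
The operator $A:=e^{i\del\pi(X)}$ is positive, injective and of trace class. So $\cH$ has an orthonormal basis $(v_j)$ with $Av_j=\lambda_jv_j$, where $\lambda_j>0$ and $\sum_j\lambda_j<\infty$. For $Y\in\g$, put
\begin{equation}\label{eqF}
F(Y):=\re\tr\big((\one-\pi(\exp Y))A\big)=\frac12\sum_j\lambda_j\,\|\pi(\exp Y)v_j-v_j\|^2.
\end{equation}
The series converges uniformly, so $F$ is continuous and non-negative. Moreover, $F(Y)=0$ holds exactly when $\exp Y\in\ker\pi$. As $\ker\pi$ is discrete and $\exp$ is injective near $0$, the point $0$ is an isolated zero of $F$.

For $g\in G_X$, the operator $\pi(g)$ commutes with $\pi(\exp\R X)$ and hence with $A$. Therefore
\[
F(\Ad(g)Y)=\re\tr\big(\pi(g)(\one-\pi(\exp Y))A\,\pi(g)^{-1}\big)=F(Y),\quad\text{for}\quad Y\in\g.
\]
Thus $\Ad(G_X)$ is contained in the group $\Gamma_F$, which is compact by Lemma \ref{lemcpt}. Lemma \ref{lemint} now gives $X\in\comp(\g)^\circ$.
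\end{proof}

\begin{rem}
The proof works with any positive injective trace class operator $A$ that commutes with $\pi(G_X)$. In place of the Gibbs condition it therefore suffices that $\cH$ is the orthogonal sum of countably many finite-dimensional eigenspaces of $\del\pi(X)$. If $P_1,P_2,\dots$ are the projections onto them, one takes $A=\sum_n2^{-n}\tr(P_n)^{-1}P_n$.
\end{rem}

\subsection{Decomposition of representations of Gibbs type}\label{subsdec}
The second assertion does not require a discrete kernel. It follows from the argument commonly used to decompose $L^2(\Gamma\backslash G)$ for a cocompact lattice $\Gamma$ (cf. \cite[Section 9.2]{DE09}), which we spell out for completeness.

\begin{prop}\label{propdec}
Every unitary representation $(\pi,\cH)$ of Gibbs type is a direct sum of irreducible representations.
\end{prop}
\begin{proof}
By Zorn's lemma there is a maximal family of mutually orthogonal irreducible subrepresentations. To see that its orthogonal complement vanishes, it suffices to find an irreducible subrepresentation in each closed invariant subspace $\cK\neq\{0\}$.

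The eigenspaces of the trace class operator $A=e^{i\del\pi(X)}$ are finite-dimensional and span a dense subspace. The projection onto any closed invariant subspace commutes with $A$, so it preserves them. In particular, $\cK\cap E\neq\{0\}$ for some eigenspace $E$. Choose a closed invariant subspace $\cL\subseteq\cK$ for which $\dim(\cL\cap E)$ is positive and minimal. After shrinking $\cL$, we may assume that it is generated by $\cL\cap E$. If $\cL=\cL_1\oplus\cL_2$ is an orthogonal decomposition into closed invariant subspaces, then
\[
\cL\cap E=(\cL_1\cap E)\oplus(\cL_2\cap E).
\]
By minimality, one of the $\cL_k$ contains $\cL\cap E$ and hence equals $\cL$. So $\cL$ is irreducible.
\end{proof}

Together, Theorem \ref{thmmain} and Proposition \ref{propdec} prove the theorem stated in the introduction.

\section{KMS states of Lie groups}\label{seckms}
Up to a positive factor, the function \eqref{eqF} is $1-\re\varphi(\exp Y)$, where $\varphi$ is the Gibbs state. In this section we derive the properties that we used from the KMS condition alone. We fix $X\in\g$ and $\beta>0$, and put $\alpha_t(g):=\exp(tX)g\exp(-tX)$.

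\subsection{Elementary consequences of the KMS condition}
We use the formulation of the KMS condition for groups from \cite{Si23}.

\begin{defin}\label{defkms}
A state $\varphi$ of $G$ is an \textit{$(\alpha,\beta)$-KMS state} if, for all $x,y\in G$, there is a continuous function $f_{x,y}$ on $\{z\in\C\;|\;0\leq\im z\leq\beta\}$, holomorphic in the interior, with
\[
f_{x,y}(t)=\varphi(x\alpha_t(y))\quad\text{and}\quad f_{x,y}(t+i\beta)=\varphi(\alpha_t(y)x),\quad\text{for}\quad t\in\R.
\]
\end{defin}

By Schwarz reflection and the identity theorem, a continuous function on this strip which is holomorphic in the interior is determined by its values on either boundary line. This yields the group versions of two familiar facts on KMS states of operator algebras: fixed points of the dynamics centralize the state, and the cyclic vector is separating (cf. \cite[Section 5.3]{BR96}).

\begin{lem}\label{lemkms}
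Every $(\alpha,\beta)$-KMS state $\varphi$ of $G$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\varphi(xy)=\varphi(yx)$ for all $x\in G$ and $y\in G_X$.
\item[\rm(ii)] If $\re\varphi(g)=1$, then $g\in\ker\pi_\varphi$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $\alpha_t(y)=y$, the function $f_{x,y}$ is constant on $\R$ and hence on the strip. So $\varphi(xy)=f_{x,y}(0)=f_{x,y}(i\beta)=\varphi(yx)$.

(ii) From $\|\pi_\varphi(g)\Omega_\varphi-\Omega_\varphi\|^2=2-2\re\varphi(g)=0$ one obtains $\varphi(hg)=\varphi(h)$ for all $h\in G$. For $x,y\in G$, the functions $f_{xg,y}$ and $f_{x,y}$ therefore agree on $\R+i\beta$, and hence at $0$. This gives
\[
0=\varphi(xgy)-\varphi(xy)=\langle\pi_\varphi(x^{-1})\Omega_\varphi,(\pi_\varphi(g)-\one)\pi_\varphi(y)\Omega_\varphi\rangle.
\]
As $\Omega_\varphi$ is cyclic, $\pi_\varphi(g)=\one$.
\end{proof}

\subsection{Ellipticity for KMS states of arbitrary type}
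The proof of Theorem \ref{thmmain} can now be repeated without a trace.

\begin{thm}\label{thmkms}
If $G$ has an $(\alpha,\beta)$-KMS state $\varphi$ for which $\ker\pi_\varphi$ is discrete, then $\Ad(G_X)$ is relatively compact in $\GL(\g)$, and $X\in\comp(\g)^\circ$.
\end{thm}
\begin{proof}
The function $F(Y):=1-\re\varphi(\exp Y)$ is continuous and non-negative on $\g$. It is $\Ad(G_X)$-invariant by Lemma \ref{lemkms}(i), and $0$ is an isolated zero by Lemma \ref{lemkms}(ii). So Lemmas \ref{lemcpt} and \ref{lemint} apply.
\end{proof}

\begin{rem}\label{remsemi}
Let $\pi$ be a unitary representation with discrete kernel, and let $\tau$ be a faithful normal semi-finite trace on $\pi(G)''$ with $\tau(e^{i\beta\del\pi(X)})=1$. Then $\varphi(g):=\tau(\pi(g)e^{i\beta\del\pi(X)})$ is an $(\alpha,\beta)$-KMS state (cf. \cite[Subsection 2.3]{Si23}). It comes from a faithful normal state of $\pi(G)''$, so $\ker\pi_\varphi=\ker\pi$. Theorem \ref{thmkms} therefore gives $X\in\comp(\g)^\circ$.
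\end{rem}

\section{Perspectives and open problems}\label{secpersp}
In \cite[Subsection 3.2]{Si23}, Simon asks what the finiteness of $\tau(e^{i\beta\del\pi(X)})$ implies for $G$, $\pi$ and $X$ when $\pi$ is a factor representation of type II. Remark \ref{remsemi} is a partial answer: the generator obeys the same ellipticity condition as in type I. We do not decide whether such representations exist for connected $G$. For disconnected groups they do. An example is the regular representation of the free group on two generators, with $X=0$.

\end{document}
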